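\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rra}{\rightrightarrows}

\begin{document}

\begin{center}
{\Large\bf A short proof of descent\\[1mm]
for groupoids of complexity at most one}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
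Romagny, Rydh and Zalamansky showed that, for a groupoid of complexity at
most~$1$ with flat quotient map, equivariant objects with trivial stabilizer
action descend to the quotient. Their proof rests on pushouts of algebraic
spaces, a finiteness criterion from EGA~IV, and effective descent of \'etale
morphisms along integral surjections. We prove the theorem in the same
generality without these three tools. The idea is to work with germs of
maps along a finite fiber, for which Hensel's lemma replaces an arbitrary
target by an affine one.
\end{abstract}

\noindent{\small Keywords: groupoids, algebraic spaces, descent, effective
epimorphisms.\\ Mathematics Subject Classification: 14A20, 14L30.}

\tableofcontents

\section{Introduction}

{\bf Motivation.}
Let $s,t:R\rra X$ be a groupoid in algebraic spaces which is flat and locally
of finite presentation, and whose stabilizer $\Sigma\to X$ is finite. The
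Keel--Mori theorem \cite{KM97,Ry13} provides a quotient $\pi:X\to Y$. The map
$\pi$ is surjective and universally open, and
\[
j=(t,s):R\longrightarrow E:=X\times_YX
\]
is finite. We keep this notation throughout, and use no other property of
the quotient.

For a stack $\cC$ on algebraic spaces, write $\cC(R,X)^\Sigma$ for the
category of $R$-equivariant objects of $\cC(X)$ on which $\Sigma$ acts
trivially. Objects coming from $Y$ are of this kind, so there is a functor
\[
\pi^*:\cC(Y)\longrightarrow\cC(R,X)^\Sigma .
\]
The descent problem is to decide when it is an equivalence.

\smallskip\noindent{\bf Known results.}
For linearly reductive stabilizers, descent theorems were proved by Olsson
\cite[\S6]{Ol12} for line bundles and certain covers and torsors, and by
Alper \cite[Thm.~10.3]{Al13} for vector bundles. Kresch \cite{Kr} treats
vector bundles on flat, wildly ramified Galois covers of prime degree. The
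theorem of Romagny, Rydh and Zalamansky \cite{RRZ18} allows wild stabilizers
and very general stacks $\cC$, under a condition on~$j$. Theirs is the only
proof of it that we know.

\smallskip\noindent{\bf The complexity.}
The \emph{canonical sequence} of a finite morphism $f:S'\to S$ is given by
the quasi-coherent algebras
\[
\cA_0=f_*\cO_{S'},\qquad
\cA_{i+1}=\ker(\cA_i\rra\cA_i\otimes_{\cO_S}\cA_i).
\]
By \cite[Defs.~2.3.1 and 3.2.3]{RRZ18}, the groupoid has \emph{complexity at
most~$1$} when $j$ is an epimorphism of algebraic spaces and its canonical
sequence satisfies $\cA_2=\cA_1$.

\smallskip\noindent{\bf Main results.}
We give a short proof of the following statement, which is
\cite[Thm.~4.2.3]{RRZ18}. No noetherian or separation hypothesis is made, and
no result of \cite{RRZ18} is used.

\medskip\noindent{\bf Theorem~\ref{thm:main}.}
{\em Suppose that $R\rra X$ has complexity at most $1$ and that $\pi$ is flat.
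Let $\cC$ be a stack in categories for the fpqc topology; if $\pi$ is locally
of finite presentation, the fppf topology suffices. Then $\pi^*$ is
\begin{enumerate}
\item[\rm(1)] fully faithful, provided the diagonal of each Hom sheaf of
$\cC$ is representable by algebraic spaces;
\item[\rm(2)] essentially surjective, provided each Isom sheaf of $\cC$ is an
algebraic space.
\end{enumerate}
Hence $\pi^*$ is an equivalence for stacks in groupoids with representable
diagonal.}

\medskip
The companion result \cite[Thm.~4.2.5]{RRZ18}, on descent of flat morphisms,
follows in a few more lines (Theorem~\ref{thm:flat}).

\smallskip\noindent{\bf Comparison with the original proof.}
The theorem has a formal part and a geometric part. The formal part descends
a linearization along $j$ and then applies flat descent along $\pi$. We take
this strategy from \cite{RRZ18}, and carry it out once for both theorems. The
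difficulty lies in the geometric part: one must know that maps to an
\emph{arbitrary algebraic space} descend along the non-flat morphism~$j$.
In \cite[\S\S2.1--2.2]{RRZ18} this takes three steps.
\begin{enumerate}
\item[(a)] Epimorphisms are schematically dominant. For this, pushouts of
algebraic spaces along closed immersions are constructed (2.1.3--2.1.4 there).
\item[(b)] Descended maps are unique. This uses the finiteness criterion
\cite[Cor.~18.12.4]{EGA} (2.1.5 there).
\item[(c)] Descended maps exist. An \'etale atlas of the target is pulled
back and then descended, using effective descent of \'etale spaces
\cite[Exp.~VIII, Thm.~9.4]{SGA4} and a proof that this property is \'etale
local (2.2.4--2.2.8 there, in the line of \cite{Ry10}).
\end{enumerate}
We replace (b) and (c) by a single observation. A map that is a candidate for
descent is constant on the points of each geometric fiber. Its germ along the
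fiber therefore lifts uniquely to a pointed affine chart of the target, and
for affine targets descent is a statement about rings. No atlas has to be
descended. For (a), we test against $\Spec\Sym\cM$ in place of a pushout. The
criteria of \cite{RRZ18} also apply to many non-finite morphisms. We do not
recover those cases, which the descent theorems do not need.

Two ingredients are borrowed from elsewhere. Lifting to an \'etale chart over
a henselian base is a familiar device in proofs that quotients are
categorical; see for instance \cite{Co05}. The d\'evissage in
Lemma~\ref{lem:complexity} proves a known consequence of Gruson's theorem on
finitely generated faithful modules \cite[Thm.~4.1]{Va74}.

\smallskip\noindent{\bf Organization of the article.}
Section~\ref{sec:finite} contains the geometric part and
section~\ref{sec:main} the formal part. We end with an example, independent
of the proofs, showing that the hypothesis on the complexity cannot be
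dropped.

\section{Finite epimorphisms}\label{sec:finite}

Let $f:S'\to S$ be a finite morphism of algebraic spaces and put
$S''=S'\times_SS'$. For $T$ finite over~$S$, let $\cA(T)$ be the direct image
of $\cO_T$ on $S$. A diagram $A\to B\rra C$ is \emph{exact} if it identifies
$A$ with the equalizer of the two arrows. We call $f$ \emph{exact} if
\[
\cO_S\longrightarrow\cA(S')\rra\cA(S'')
\]
is exact. This property is preserved by flat base change. By lying over, it
implies that $f$ is surjective.

\subsection{Effective epimorphisms}

Fix a point $\bar s:\Spec k\to S$ with $k$ algebraically closed. For $T$
finite over $S$ and any algebraic space $Z$, define the set of \emph{germs}
\[
G(T,Z)=\varinjlim_V\Hom(T_V,Z),\qquad T_V=T\times_SV,
\]
where $V$ runs over the affine \'etale neighborhoods of $\bar s$. Let
$T(\bar s)$ be the set of $k$-points of $T$ above~$\bar s$. A germ takes a
value in $Z(k)$ at each point of $T(\bar s)$. For $z\in Z(k)$, let $G(T,Z)_z$
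be the set of germs all of whose values are equal to $z$.

We use Hensel's lemma in the following standard form. If $W$ is an \'etale
$T_V$-scheme, then evaluation is a bijection
\begin{equation}\tag{H}\label{eq:H}
\varinjlim_{V'\to V}\Hom_{T_V}(T_{V'},W)\ \xrightarrow{\ \sim\ }
\prod_{\bar t\in T(\bar s)}W(\bar t).
\end{equation}
This is the formula for the stalk of a finite direct image
\cite[Tag~03QP]{SP}. It holds because the pullback of $T$ to the strict
henselization at $\bar s$ is a disjoint union of strictly henselian local
schemes, one for each $\bar t$.

\begin{lemma}\label{lem:germ}
Let $U\to Z$ be \'etale, with $U$ a scheme, and let $u\in U(k)$ have image
$z$. Then $G(T,U)_u\to G(T,Z)_z$ is bijective.
\end{lemma}

\begin{proof}
Let $h:T_V\to Z$ represent an element of $G(T,Z)_z$. Its preimages in
$G(T,U)$ are the germs of sections of the \'etale $T_V$-scheme
$W=T_V\times_{h,Z}U$. By \eqref{eq:H}, exactly one of them takes the value
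$(\bar t,u)$ at every $\bar t$.
\end{proof}

\begin{prop}\label{prop:effective}
An exact finite morphism $f:S'\to S$ is an effective epimorphism: for every
algebraic space $Z$, the diagram
\[
\Hom(S,Z)\longrightarrow\Hom(S',Z)\rra\Hom(S'',Z)
\]
is exact.
\end{prop}

\begin{proof}
The three terms are the global sections of the sheaves $V\mapsto\Hom(T_V,Z)$
on the small \'etale site of $S$, for $T=S,S',S''$. It is therefore enough to
prove, for each $\bar s$, the exactness of the diagram of stalks
\[
D(Z):\qquad G(S,Z)\longrightarrow G(S',Z)\rra G(S'',Z).
\]
If $Z=\Spec\Lambda$, then $\Hom(T_V,Z)=\Hom(\Lambda,\Gamma(V,\cA(T)))$. So
$D(Z)$ is a filtered colimit of exact diagrams, hence exact.

Let $Z$ be arbitrary. A germ in $G(S,Z)$ has a single value. So does a germ in
the equalizer of $G(S',Z)\rra G(S'',Z)$, because $S'(\bar s)$ is nonempty and
$S''(\bar s)=S'(\bar s)\times S'(\bar s)$. Thus $D(Z)$ is exact if and only
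if, for every $z\in Z(k)$, the subdiagram
\[
D(Z)_z:\qquad G(S,Z)_z\longrightarrow G(S',Z)_z\rra G(S'',Z)_z
\]
is exact. Choose an affine \'etale neighborhood $(U,u)$ of $z$.
Lemma~\ref{lem:germ} identifies $D(Z)_z$ with $D(U)_u$, which is exact because
$D(U)$ is.
\end{proof}

If $S$ and $Z$ lie over an algebraic space $B$, the proposition also holds
for $\Hom_B$. Indeed, as $f$ is an epimorphism, a map $S\to Z$ is a $B$-map
as soon as its composite with $f$ is one.

\subsection{The canonical sequence}

The next lemma translates the hypothesis on the complexity into exactness.

\begin{lemma}\label{lem:complexity}
A finite epimorphism $f:S'\to S$ with $\cA_2=\cA_1$ is exact.
\end{lemma}

\begin{proof}
For a quasi-coherent $\cO_S$-module $\cM$ and $T$ finite over $S$, we have
\begin{equation}\tag{$*$}\label{eq:sym}
\Hom_S(T,\Spec_S\Sym\cM)=\Hom_{\cO_S}(\cM,\cA(T)).
\end{equation}
Take $\cM=\ker(\cO_S\to\cA(S'))$. The inclusion $\cM\to\cO_S$ and the zero map
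give two sections of $\Spec_S\Sym\cM$ which agree on $S'$. They are equal
since $f$ is an epimorphism, so $\cM=0$.

It remains to show that $\cO_S=\cA_1$. On an affine \'etale chart, the
inclusions $\cO_S\subset\cA_1\subset\cA_0$ become ring extensions
$A\subset B\subset C$ with $C$ finite over $A$. Put $M=B/A$; all tensor
products are over~$A$. The equality $\cA_2=\cA_1$ says that
$b\otimes1=1\otimes b$ in $B\otimes B$ for all $b\in B$. Hence $M\otimes B=0$,
and so $M\otimes C=0$.

Suppose that $M\otimes N=0$ for some $A$-module $N$, and that $N'\subset N$
has cyclic quotient $A/\fa$. Then $M=\fa M$, and there is an exact sequence
\[
\fa\otimes N\longrightarrow N'\longrightarrow N'/\fa N\longrightarrow0 .
\]
Tensoring with $M$ kills the first term because $M\otimes N=0$, and the third
because $M=\fa M$. Thus $M\otimes N'=0$. As $C$ is finite over $A$, finitely
many such steps lead from $C$ down to its submodule $A$. Therefore
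$M=M\otimes A=0$.
\end{proof}

The condition can also be phrased as in \cite[Rem.~3.2.4]{RRZ18}: the
complexity is at most $1$ if and only if $j$ is an effective epimorphism. One
direction has just been proved. Conversely, a finite effective epimorphism
is exact, by \eqref{eq:sym} and Yoneda's lemma for quasi-coherent modules,
and then $\cA_2=\cA_1=\cO_S$.

\section{Main theorems}\label{sec:main}

\subsection{Equivariant objects}

We suppress the canonical isomorphisms between iterated pullbacks. For
$\cF\in\cC(X)$ and $x\in X(T)$, put $\cF_x=x^*\cF$. An isomorphism
$\phi:s^*\cF\to t^*\cF$ gives an isomorphism $\phi_\alpha:\cF_x\to\cF_y$ for
each arrow $\alpha:x\to y$ in $R(T)$, where $T$ is any algebraic space. The
pair $(\cF,\phi)$ is an \emph{equivariant object} if the cocycle condition
$\phi_{\alpha\beta}=\phi_\alpha\phi_\beta$ holds. Morphisms of equivariant
objects are required to commute with the $\phi_\alpha$. The stabilizer
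\emph{acts trivially} if $\phi_\gamma=\id$ for every loop $\gamma:x\to x$.

Let $\pi_1,\pi_2:E\to X$ be the projections, so that $\pi_1j=t$ and
$\pi_2j=s$. An equivariant object $(\cF,\psi)$ for the groupoid $E\rra X$ is
a descent datum for $\pi$. It satisfies $\psi_{(x,x)}=\id$, so $\Sigma$ acts
trivially on $(\cF,j^*\psi)$. The functor $\pi^*$ is the composite
\[
\cC(Y)\longrightarrow\cC(E,X)\xrightarrow{\ J\ }\cC(R,X)^\Sigma,
\qquad J(\cF,\psi)=(\cF,j^*\psi).
\]

\subsection{Descent along the quotient}

\begin{lemma}\label{lem:formal}
Suppose that $j$ is exact and $\pi$ is flat. Let $\cC$ be any category fibered
over algebraic spaces.
\begin{enumerate}
\item[\rm(1)] If $j^*:\cC(E)\to\cC(R)$ is faithful, then $J$ is fully
faithful.
\item[\rm(2)] If, for every exact finite $S'\to S$ and all
$\cF,\cG\in\cC(S)$, the diagram
\[
\Isom(\cF,\cG)\longrightarrow\Isom(\cF_{S'},\cG_{S'})
\rra\Isom(\cF_{S''},\cG_{S''})
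\]
is exact, then $J$ is essentially surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(\cF,\psi)$ and $(\cF',\psi')$ be descent data. A map $u:\cF\to\cF'$
respects them when $\psi'\circ\pi_2^*u=\pi_1^*u\circ\psi$. It is
$R$-equivariant when this equality holds after applying $j^*$. By
faithfulness the two conditions are the same.

(2) Let $(\cF,\phi)\in\cC(R,X)^\Sigma$. A point of $R\times_ER$ is a pair of
arrows $\alpha,\beta:x\to y$, and
$\phi_\alpha=\phi_\beta\phi_{\beta^{-1}\alpha}=\phi_\beta$. Hence
$\phi=j^*\psi$ for an isomorphism $\psi:\pi_2^*\cF\to\pi_1^*\cF$. The cocycle
condition for $\psi$ is an equality of isomorphisms over $E\times_XE$. Its
pullback along
\[
R\times_XR\xrightarrow{\ \id\times j\ }R\times_XE
\xrightarrow{\ j\times\id\ }E\times_XE
\]
is the cocycle condition for $\phi$, which holds. These two maps are the base
changes of $j$ along $\pr_2:R\times_XE\to E$ and $\pr_1:E\times_XE\to E$,
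which are flat because $s$ and $\pi$ are. So both maps are finite and exact,
and pullback along each is injective on isomorphisms. Thus $\psi$ is a descent
datum.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $R\rra X$ has complexity at most $1$ and that $\pi$ is flat.
Let $\cC$ be a stack in categories for the fpqc topology; if $\pi$ is locally
of finite presentation, the fppf topology suffices. Then
$\pi^*:\cC(Y)\to\cC(R,X)^\Sigma$ is
\begin{enumerate}
\item[\rm(1)] fully faithful, provided the diagonal of each Hom sheaf of
$\cC$ is representable by algebraic spaces;
\item[\rm(2)] essentially surjective, provided each Isom sheaf of $\cC$ is an
algebraic space.
\end{enumerate}
Hence $\pi^*$ is an equivalence for stacks in groupoids with representable
diagonal.
\end{theorem}

\begin{proof}
Being flat, surjective and universally open, $\pi$ is an fpqc covering. It is
an fppf covering if it is locally of finite presentation. So
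$\cC(Y)\to\cC(E,X)$ is an equivalence. The map $j$ is exact by
Lemma~\ref{lem:complexity}, and it remains to check the conditions of
Lemma~\ref{lem:formal}.

(1) Let $a,b$ be parallel arrows of $\cC(E)$ with $j^*a=j^*b$. The locus
$a=b$ is a monomorphism of algebraic spaces $Z\to E$, and $j$ lifts to
$R\to Z$. The two composites $R\times_ER\rra R\to Z$ agree because $Z\to E$
is a monomorphism. By Proposition~\ref{prop:effective}, the map $Z\to E$ has a
section, that is, $a=b$.

(2) Apply Proposition~\ref{prop:effective} to $S$-maps into the algebraic
space $Z=\mathcal Isom(\cF,\cG)$.

For a stack in groupoids with representable diagonal, the Hom and Isom sheaves
coincide and are algebraic spaces, so (1) and (2) both apply.
\end{proof}

Flat morphisms of algebraic spaces form an fppf stack, and quasi-affine flat
morphisms form an fpqc stack \cite[Tags~0ADV and 0247]{SP}. Their Isom sheaves
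need not be representable, but the same lemma applies to them.

\begin{theorem}\label{thm:flat}
Suppose that $R\rra X$ has complexity at most $1$ and that $\pi$ is flat. Then
$\pi^*$ is an equivalence for the stack of quasi-affine flat morphisms. If
$\pi$ is also locally of finite presentation, then $\pi^*$ is an equivalence
for the stack of all flat morphisms of algebraic spaces.
\end{theorem}

\begin{proof}
As before, $\cC(Y)\simeq\cC(E,X)$ and $j$ is exact. Let $S'\to S$ be finite
and exact, and let $V,W$ be flat $S$-spaces. Then $V_{S'}\to V$ is finite and
exact, and $\Hom_T(V_T,W_T)=\Hom_S(V_T,W)$ for every $S$-space $T$. So
Proposition~\ref{prop:effective} shows that
\[
\Hom_S(V,W)\longrightarrow\Hom_{S'}(V_{S'},W_{S'})
\rra\Hom_{S''}(V_{S''},W_{S''})
\]
is exact. Descending an isomorphism together with its inverse, we get the same
for $\Isom$. Both conditions of Lemma~\ref{lem:formal} follow.
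\end{proof}

\subsection{A flat counter-example}

The introduction of \cite{RRZ18} asks whether the bound on the complexity is
needed. The following example shows that it cannot be omitted, even for line
bundles on a smooth curve. We make no claim of priority for it.

Let $k$ be a field containing $\mathbb F_{p^2}$. Let the additive group of
$\mathbb F_{p^2}$ act on $X=\mathbb P^1_k$ by $x\mapsto x+a$. The quotient map
$\pi:x\mapsto x^{p^2}-x$ is finite and flat of degree $p^2$. In the coordinate
$z=1/x$, an element $a\ne0$ acts by $z\mapsto z/(1+az)$, so its fixed scheme
is $\{z^2=0\}$.

The line bundle $\cO(p\cdot\infty)\subset k(x)$ is stable under translations,
hence equivariant. Near $\infty$ it is generated by $x^p$, and
\[
(x+a)^p=(1+a^pz^p)\,x^p,\qquad 1+a^pz^p\equiv1\pmod{z^2}.
\]
So $\Sigma$ acts trivially on it. Its degree $p$ is not divisible by $p^2$,
and therefore it does not come from~$Y$.

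\begin{thebibliography}{RRZ18}

\bibitem[Al13]{Al13} J.~Alper, \emph{Good moduli spaces for Artin stacks},
Ann. Inst. Fourier 63 (2013), 2349--2402.

\bibitem[Co05]{Co05} B.~Conrad, \emph{The Keel--Mori theorem via stacks},
unpublished notes, 2005.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem[KM97]{KM97} S.~Keel, S.~Mori, \emph{Quotients by groupoids},
Ann. of Math. 145 (1997), 193--213.

\bibitem[Kr]{Kr} A.~Kresch, \emph{Descent of vector bundles under wildly
ramified extensions},
\url{https://www.math.uzh.ch/en/fileadmin/user/kresch/publikation/dvrp.pdf}.

\bibitem[Ol12]{Ol12} M.~Olsson, \emph{Integral models for moduli spaces of
$G$-torsors}, Ann. Inst. Fourier 62 (2012), 1483--1549.

\bibitem[RRZ18]{RRZ18} M.~Romagny, D.~Rydh, G.~Zalamansky, \emph{The
complexity of a flat groupoid}, arXiv:1609.00516, version of April 26, 2018.

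\bibitem[Ry10]{Ry10} D.~Rydh, \emph{Submersions and effective descent of
\'etale morphisms}, Bull. Soc. Math. France 138 (2010), 181--230.

\bibitem[Ry13]{Ry13} D.~Rydh, \emph{Existence and properties of geometric
quotients}, J. Algebraic Geom. 22 (2013), 629--669.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier, \emph{Th\'eorie
des topos et cohomologie \'etale des sch\'emas, tome 2}, Lecture Notes in
Math. 270, Springer, 1972.

\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Va74]{Va74} W.~V.~Vasconcelos, \emph{Divisor theory in module
categories}, North-Holland Math. Studies 14, 1974.

\end{thebibliography}

\end{document}
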